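\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\J{{\mathcal J}}
\def\im{\operatorname{Im}}
\def\le{\leqslant}
\def\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Signs of Fourier coefficients of arbitrary cusp forms]
{First sign change and density of signs\\ for arbitrary cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically how late the first sign change can occur among
the Fourier coefficients of a cusp form of weight $k$ and level $N$
that is not assumed to be a Hecke eigenform.
The answer is about $k^2N/(16\pi^2)$, in place of the known bound $(kN)^{2+\varepsilon}$.
In integral weight, and outside the span of the CM forms,
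we also show that the two signs have the same density.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\ge1$ be a multiple of $\frac12$, let $N\ge1$, and let $\chi$ be a real
character modulo $N$. We suppose that $\chi(-1)=(-1)^k$ if $k\in\Z$, and that
$4\mid N$ and $\chi(-1)=1$ otherwise.
Write $S_k(N,\chi)$ for the space of cusp forms of weight $k$ and character $\chi$
on $\Gamma_0(N)$, in the sense of Shimura \cite{Shi} when $k\notin\Z$.
This space is stable under complex conjugation of the Fourier coefficients.
It is therefore spanned by the set $S_k^{\R}(N,\chi)$ of its elements
$$
f(z)=\sum_{n\ge1}a(n)e(nz)\qquad(e(z):=e^{2\pi iz})
$$
with all $a(n)$ real.
If such an $f$ is not zero, then $a(n)$ takes each sign infinitely often \cite{KKP}.
Let $n_f$ be the least $n$ such that $a(1),\dots,a(n)$ include
a positive term and a negative term, and put
$$
{\mathscr N}(k,N,\chi):=\sup\{n_f: 0\ne f\in S_k^{\R}(N,\chi)\},
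$$
with the value $0$ when the space is zero.

For newforms one can exploit multiplicativity, and Matom\"aki \cite{Ma} has shown that
$n_f\ll(k^2N)^{3/8}$ when $k$ is even and $\chi$ is trivial.
For arbitrary forms the first result is due to Siegel \cite{Si}. It gives
\begin{equation}\label{Siegel}
{\mathscr N}(k,1,1)=\dim S_k(1,1)+1
\end{equation}
when $k\equiv2\ ({\rm mod}\,4)$ and the space is not zero.
Choie \& Kohnen \cite{CK} took up the general problem and obtained the first bound
for even $k$, squarefree $N$ and trivial $\chi$.
He \& Zhao \cite{HZ} reduced it to
\begin{equation}\label{HeZhao}
{\mathscr N}(k,N,1)\ll_\varepsilon(kN)^{2+\varepsilon}.
\end{equation}
More recently Chen, Lau \& Wang \cite{CLW} replaced the theory of newforms
by Eisenstein series in this method, and so treated all levels and half-integral weights.
As far as we know, the exponent of $N$ in \eqref{HeZhao} has not been lowered,
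and the true size of ${\mathscr N}(k,N,\chi)$ has remained unknown.

Our main result gives this size.
Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$,
let $\omega(N)$ be the number of prime factors of $N$, and put
$$
\ell(N):=\log^2(3+\omega(N))\ll(\log\log16N)^2.
$$

\begin{theorem}\label{first}
For all $k$, $N$ and $\chi$ as above, we have
\begin{equation}\label{upper}
{\mathscr N}(k,N,\chi)\le\frac{j_{k-1}^2}{16\pi^2}N+O\big(kN\ell(N)\big).
\end{equation}
Unless $N=1$ and $k\equiv2\ ({\rm mod}\,4)$, we also have
\begin{equation}\label{lower}
{\mathscr N}(k,N,\chi)\ge\frac{j_{k-1}^2}{16\pi^2}N-O(kN).
\end{equation}
The implied constants are absolute.
\end{theorem}

The excluded case is settled by \eqref{Siegel}. In all other cases the theorem yields
$$
{\mathscr N}(k,N,\chi)=\frac{k^2N}{16\pi^2}
\bigg\{1+\frac{3.7115\ldots}{k^{2/3}}+O\bigg(\frac{\ell(N)}{k}\bigg)\bigg\}.
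$$
When $k$ is fixed only the upper bound carries information, and it is nearly optimal.
Indeed ${\mathscr N}(k,N,\chi)\ge\dim S_k(N,\chi)$ by linear algebra,
and for fixed even $k$ the dimension of $S_k(N,1)$ is asymptotic to
$\frac{k-1}{12}N\prod_{p\mid N}(1+1/p)$.
So the exact order is $N$ when $\omega(N)$ is bounded.
When $N$ is the product of the first primes, the dimension is $\gg N\ell(N)^{1/2}$,
and we leave a gap of a factor $\log\log N$.

The proof makes no use of Hecke operators or of Rankin--Selberg convolutions.
We transfer the positivity of the $a(n)$ to the cusp $0$ by means of
a summation formula in $\R^{2k}$, of the kind used in sign uncertainty
problems by Cohn \& Gon\c calves \cite{CG}.
This forces the first coefficients at $0$ to be extremely small,
which contradicts a growth estimate derived from the maximum principle.
The lower bound comes from a Poincar\'e series whose expansion is dominated
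by a single Bessel function. That device goes back to Rankin \cite{Ran}.
Jenkins \& Rouse \cite{JR} met the quantity $k^2/(16\pi^2)$ as a lower bound
in a related problem for non-cuspidal forms of level one.

One may also ask how often each sign occurs.
For Hecke eigenforms of integral weight, Matom\"aki \& Radziwi\l\l\ \cite{MR}
and Elliott \& Kish \cite{EK} proved that the two signs are equally frequent.
For arbitrary forms we know only of lower bounds for the number of sign changes
(see Das \& Sarkar \cite{DS} for recent work).
We show that equidistribution persists.

\begin{theorem}\label{density}
Let $k\ge2$ be an integer, and suppose that $f\in S_k^{\R}(N,\chi)$ is not a linear
combination of forms $g(dz)$ with $g$ a CM newform.
Then there is a constant $\delta_f>0$ such that
$$
\sum_{\substack{n\le x\\ a(n)>0}}1\sim\sum_{\substack{n\le x\\ a(n)<0}}1\sim\delta_fx
\qquad(x\to\infty).
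$$
\end{theorem}

If $N$ is squarefree and $\chi$ is trivial, this covers every $f\ne0$.
The point is that, for almost all $n$, one newform dominates the others.
A similar phenomenon underlies the work of Bombieri \& Hejhal \cite{BH}
on linear combinations of Euler products.
The argument does not apply in half-integral weight,
where equidistribution is a conjecture of Bruinier \& Kohnen \cite{BK}.

Finally, Theorem \ref{first} has a consequence for Siegel cusp forms,
whose first sign change was studied by Choie, Gun \& Kohnen \cite{CGK}.

\begin{corollary}\label{cor}
Let ${\mathscr F}\ne0$ be a Siegel cusp form of degree $g$, integral weight $k$ and level one,
with real Fourier coefficients $a(T)$. Then $a(T)$ takes both signs in the range
$$
\operatorname{tr}T\le\frac{(gk)^2}{16\pi^2}+O_g(k^{4/3}).
$$
\end{corollary}

\section{Passage from the cusp $\infty$ to the cusp $0$}

In Sections 2 and 3 all implied constants are absolute, and we write
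$$
\nu:=k-1,\qquad \ell:=\ell(N),\qquad r_n:=4\pi\sqrt{n/N},\qquad \tau=x+iy.
$$
Given $0\ne f\in S_k(N,\chi)$, put
$$
F(\tau):=f(\tau/N),\qquad
G(\tau):=(\tau/i)^{-k}F(-1/\tau)=\sum_{m\ge1}b(m)e(m\tau).
$$
The map $f\mapsto G$ is a bijection onto $S_k(N,\chi')$, where $\chi'=\chi$ if $k\in\Z$
and $\chi'=\chi\cdot(\frac N{\cdot})$ otherwise (\cite{Shi}, Proposition 1.4).
If the $a(n)$ are real, then $G$ is real on the imaginary axis, so the $b(m)$ are real.
The function
$$
\Phi(\tau):=y^{k/2}|F(\tau)|
$$
tends to $0$ at the cusps. It is invariant under the group $\Gamma^0(N)$ of matrices in $SL_2(\Z)$
with upper right entry divisible by $N$. Moreover $\Phi(-1/\tau)=y^{k/2}|G(\tau)|$.

\subsection{Growth near the real axis}

Call a pair $(c,d)\in\Z^2\setminus\{0\}$ \emph{admissible} if $\gcd(d,N)=1$.
The bottom rows of elements of $\Gamma^0(N)$ are exactly the coprime admissible pairs.
Put
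$$
T(\tau):=\max_{(c,d)\ne0}\frac{y}{|c\tau+d|^2},\qquad
h(\tau):=\max_{(c,d)\ \rm admissible}\frac{y}{|c\tau+d|^2}.
$$
Thus $h(\tau)$ is the largest imaginary part in the $\Gamma^0(N)$-orbit of $\tau$.
We have $y\le h\le T$ and $T\ge\sqrt3/2$.

Let $\delta:=\varphi(N)/N$, and let $Z(\tau,s)$ be the sum of $(y/|c\tau+d|^2)^s$
over the admissible pairs. This function is $\Gamma^0(N)$-invariant.
It equals $\sum_{v\mid N}\mu(v)v^{-s}{\mathscr E}(\tau/v,s)$,
where ${\mathscr E}$ is the same sum over all non-zero pairs.
Since ${\mathscr E}$ has residue $\pi$ at $s=1$ and eigenvalue $s(s-1)$
for $y^2(\partial_x^2+\partial_y^2)$, we have
\begin{equation}\label{Z}
Z(\tau,s)=\frac{\pi\delta}{s-1}+Z_0(\tau)+O_{N,\tau}(s-1),\qquad
y^2(\partial_x^2+\partial_y^2)Z_0=\pi\delta.
\end{equation}

\begin{lemma}\label{Epstein}
If $h(\tau)\le1$, then
$$
\frac{Z_0(\tau)}{\pi\delta}=-\log T(\tau)+O(\ell)
\qquad\text{and}\qquad
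\log\frac1{h(\tau)}\le\log T(\tau)+O(\ell).
$$
\end{lemma}

\proof
The vectors $(c\tau+d)/\sqrt y$ form a lattice of covolume $1$ and minimal length $T^{-1/2}$.
Every admissible vector has length at least $\sqrt T$.
This is clear if $T\le1$, because $h\le1$.
If $T>1$, a shortest vector is not admissible, nor is any of its multiples,
and all other vectors have length at least $\sqrt T$.

For $w\ge0$ put $\rho:=\sqrt Te^w$, and write the number of admissible vectors of length
at most $\rho$ as $\pi\rho^2(\delta+E(w))$. By partial summation,
$$
Z(\tau,s)=2\pi sT^{1-s}\int_0^\infty(\delta+E(w))e^{-(2s-2)w}\,dw.
$$
Let $L:=\log(3+\omega(N))$. We claim that
\begin{equation}\label{intE}
\int_0^\infty|E(w)|\,dw\ll L.
\end{equation}
The pairs with $v\mid d$ form a sublattice of index $v$.
The number of its non-zero vectors of length at most $\rho$ is
$$
\pi\rho^2/v+O(\rho\sqrt T)=\pi\rho^2\{1/v+O(e^{-w})\}.
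$$
In particular $E(w)\ll1$.
We sift by the prime factors of $N$ below $z:=e^{L+\sqrt w}$, using the
fundamental lemma of the sieve (\cite{IK}, Lemma 6.3) with level $e^{w/2}$.
The prime factors $p\ge z$ change the count, and the main term,
by $O(\rho^2\omega(N)(1/z+e^{-w}))$. Hence
$$
E(w)\ll\min\big\{1,\ e^{-w/(2L+2\sqrt w)}+e^{-w/2}+e^{-\sqrt w}+e^{L-w}\big\},
$$
which gives \eqref{intE}.

It follows that $Z_0=\pi\delta(1-\log T)+O(L)$. As $1/\delta\ll L$ by Mertens' estimate,
this is the first assertion.
For the second, define $w_0\ge0$ by $\sqrt Te^{w_0}=h^{-1/2}$.
Then $E(w)=-\delta$ for $w<w_0$, so \eqref{intE} gives $w_0\ll L/\delta\ll\ell$.
\qed

\begin{lemma}\label{growth}
There is an absolute constant $C_0$ with the following property. For $0<y_0\le1$ put
$$
A:=\sup\{\Phi(\tau):y_0\le y\le1/y_0\},\qquad A_1:=e^{C_0k\ell}A.
$$
Then
\begin{equation}\label{FG}
|F(\tau)|,\ |G(\tau)|\le A_1y_0^{k/2}y^{-k}\qquad(0<y\le y_0).
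\end{equation}
\end{lemma}

\proof
For $y\le1$ we have $T(-1/\tau)=T(\tau)\le1/y$. It is therefore enough to prove that
\begin{equation}\label{Phi}
\Phi(\tau)\le A_1\max\{1,y_0T(\tau)\}^{k/2}
\end{equation}
for every $\tau$.
If $h(\tau)\ge y_0$, we may replace $\tau$ by an equivalent point with $y=h(\tau)\le T(\tau)$.
Then \eqref{Phi} holds because $\sup_x|F(x+iy)|$ decreases with $y$.

Now consider the closed invariant set $\Omega:=\{h\le y_0\}$ and the invariant function
$$
U:=\log\Phi+\frac{kZ_0}{2\pi\delta}.
$$
By \eqref{Z}, $U$ is the sum of $\log|F|$ and a harmonic function, so it is subharmonic.
By Lemma \ref{Epstein},
\begin{equation}\label{U}
U=\log\Phi-\tfrac k2\log T+O(k\ell)\qquad\text{on }\Omega.
\end{equation}
Thus $U$ tends to $-\infty$ at the cusps along $\Omega$, and attains its maximum on $\Omega$.
By the maximum principle, it does so at a point where $h=y_0$.
At that point $\Phi\le A$, and $-\log T\le\log y_0+O(\ell)$ by Lemma \ref{Epstein}.
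Hence $U\le\log A+\frac k2\log y_0+O(k\ell)$ throughout $\Omega$.
Together with \eqref{U}, this gives \eqref{Phi} on $\Omega$.
\qed

\subsection{Transfer of positivity}

For $\mu\ge0$ put $\J_\mu(r):=\Gamma(\mu+1)(2/r)^\mu J_\mu(r)$.
In $\R^{2k}$, with the Fourier transform $\widehat\psi(\xi)=\int\psi(X)e^{-iX\cdot\xi}dX$,
the uniform probability measures on the sphere and on the ball of radius $t$ have transforms
$\J_\nu(t|\xi|)$ and $\J_k(t|\xi|)$ respectively.

We recall some standard facts (\cite{DLMF}, \S\S10.14, 10.21).
On $(0,\infty)$ we have $|J_\mu|\le1$ and $|\J_\mu|\le1$. Moreover
$$
\J_\mu(r)=\prod_{i\ge1}\big(1-r^2/j_{\mu,i}^2\big),\qquad
\sum_{i\ge1}j_{\mu,i}^{-2}=\frac1{4\mu+4},
$$
where the positive zeros $j_{\mu,i}$ all exceed $\mu$.
Since $\Gamma(k+1)\le k^k$, and $1-s\ge e^{-2s}$ for $0\le s\le\frac14$, we deduce that
\begin{equation}\label{kernel}
|\J_k(r)|\le(2k/r)^k\quad(r>0),\qquad
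\J_k(r)\ge e^{-k/8}\quad(0\le r\le k/2).
\end{equation}

\begin{lemma}\label{positive}
Suppose that $f\in S_k^\R(N,\chi)$ and that $a(n)\ge0$ whenever $r_n\le R$.
Then, for $t>0$ and any integer $q\ge4$,
$$
\sum_{m\ge1}b(m)\J_k(t\sqrt m)^q\J_\nu(r\sqrt m)\ge0\qquad(0\le r<R-qt).
$$
\end{lemma}

\proof
The Gaussian $\psi(X)=\exp(i\tau|X|^2/8\pi)$ on $\R^{2k}$ takes the value $e(n\tau/N)$
at $|X|=r_n$, and $\widehat\psi(\xi)=(8\pi^2)^k(\tau/i)^{-k}e(-|\xi|^2/\tau)$.
For this $\psi$ the relation $F(\tau)=(\tau/i)^{-k}G(-1/\tau)$ reads
$$
\sum_{n\ge1}a(n)\psi(r_n)=(8\pi^2)^{-k}\sum_{m\ge1}b(m)\widehat\psi(\sqrt m).
$$
The Gaussians span a dense subspace of the radial Schwartz functions (\cite{CKMRV}, Lemma 2.2).
So, if $\sigma_r$ is the uniform probability measure on the sphere $|X|=r$,
we have the identity of tempered distributions
$$
\sum_{n\ge1}a(n)\sigma_{r_n}=(8\pi^2)^{-k}\sum_{m\ge1}b(m)\J_\nu(|X|\sqrt m).
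$$
Convolve it $q$ times with the uniform probability measure on the ball $|X|\le t$.
The left side becomes a measure which is non-negative on $|X|<R-qt$.
On the right, the $m$th term is multiplied by $\J_k(t\sqrt m)^q$.
The new series converges uniformly, by \eqref{kernel} and Hecke's bound $b(m)=O_f(m^{k/2})$,
so its sum is continuous. The lemma follows.
\qed

\subsection{Sums of Bessel functions that are almost non-negative}

The function $u(r):=\sqrt rJ_\nu(r)$ satisfies
\begin{equation}\label{ODE}
u''+Qu=0,\qquad Q(r):=1-(\nu^2-\tfrac14)/r^2.
\end{equation}
For large $\nu$ we have (\cite{DLMF}, 10.21.40 and 10.14.5)
$$
j_\nu=\nu+1.85575\ldots\nu^{1/3}+O(\nu^{-1/3}),\qquad -J_\nu'(j_\nu)\asymp\nu^{-2/3},
$$
and, with an absolute constant $c_0>0$,
\begin{equation}\label{small}
u(r)\ll e^{-c_0\nu}\qquad(0.8\nu\le r\le0.9\nu).
\end{equation}
Since $Q\ll\nu^{-2/3}$ on $[j_\nu-1,j_\nu+1]$, equation \eqref{ODE} also gives, for large $\nu$,
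\begin{equation}\label{sides}
u(j_\nu-1)\asymp\nu^{-1/6},\qquad -u(j_\nu+1)\asymp\nu^{-1/6}.
\end{equation}

\begin{lemma}\label{Bessel}
There are absolute constants $0<\eta\le\frac12$ and $P_0\ge2$ with the following property.
Let $m_1\in\{1,2\}$, $P\ge P_0$ and $\nu^2\le m_1P^2/2$, and let
$$
\Theta(r):=\sum_{m_1\le m\le\eta^2P^2}c_mu(r\sqrt m)\qquad(c_m\in\R).
$$
If $\Theta\ge-\varepsilon$ on $[0.8P,0.9P]$ for some $\varepsilon\ge0$, then
$\|c\|:=(\sum c_m^2)^{1/2}\ll P\varepsilon$, and $\Theta(r)\ll P^2\varepsilon$ for all $r\ge0.8P$.
\end{lemma}

\proof
On $[0.8P\sqrt{m_1},\infty)$ the function $Q$ is monotonic and lies in $[\frac15,2]$.
The energy $H:=u'^2+Qu^2$ tends to $2/\pi$ at infinity, and $|H'|=|Q'|u^2\le5|Q'|H$.
Hence $H\asymp1$ on this half-line.
With $u_m(r):=u(r\sqrt m)$, it follows that
\begin{equation}\label{sup}
u_m(r)\ll1,\qquad u_m'(r)\ll\sqrt m,\qquad\Theta(r)\ll P\|c\|\qquad(r\ge0.8P).
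\end{equation}
Also $u_m''=(V-m)u_m$, where $V(r):=(\nu^2-\frac14)/r^2$.

Let $I:=[0.83P,0.87P]$. The identity $H=2Qu^2+(uu')'$ shows that $\int_Iu_m^2\gg P$
if $P_0$ is large. For $m\ne n$ we have
$$
\int_Iu_mu_n=\frac{[u_m'u_n-u_mu_n']_I}{n-m}.
$$
By Hilbert's inequality and \eqref{sup}, the terms with $m\ne n$ contribute
$O(\eta P\|c\|^2)$ to $\int_I\Theta^2$. Choosing $\eta$ small, we obtain
\begin{equation}\label{L2}
P\|c\|^2\ll\int_I\Theta^2\ll P\|c\|\int_I|\Theta|.
\end{equation}

Fix a smooth function $0\le W\le1$, supported in $[0.8,0.9]$ and equal to $1$ on $[0.83,0.87]$.
For $s\in[0.8,0.9]$ we can write $m-V(Ps)=m(1-\theta s^{-2})$
with $|\theta|\le\frac12$, so that $1-\theta s^{-2}\ge\frac15$.
Substituting $u_m=-u_m''/(m-V)$ in $\int W(r/P)u_m(r)\,dr$ and integrating by parts twice
therefore gains a factor $P^{-2}$. After two such steps the integral is seen to be $O(P^{-3})$.
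Since $|\Theta|\le\Theta+2\varepsilon$ on the support of $W(r/P)$, we get
$$
\int_I|\Theta|\le\int W(r/P)\{\Theta(r)+2\varepsilon\}\,dr\ll P^{-2}\|c\|+P\varepsilon.
$$
With \eqref{L2}, this gives $\|c\|\ll P\varepsilon$ if $P_0$ is large.
The last assertion follows from \eqref{sup}.
\qed

\section{Proof of Theorem \ref{first}}

\subsection{Choice of parameters}

Put $B:=\max\{11/\eta,P_0\}$ and $q:=\lceil D\ell\rceil$,
where $D$ is a large absolute constant to be fixed at the end.
In this section $o(1)$ denotes a quantity that tends to $0$ as $D\to\infty$,
uniformly in all other variables. We distinguish two cases:
$$
\begin{array}{lll}
\text{Case I:}&\nu\ge B\sqrt{kq},&P:=\nu;\\[1mm]
\text{Case II:}&\nu<B\sqrt{kq},&P:=2B\sqrt{kq}.
\end{array}
$$
In both, $B\sqrt{kq}\le P\le2Bkq$. In particular any fixed power of $P$ is $e^{o(kq)}$,
and so is $q^k$. Define
$$
M:=\eta^2P^2,\qquad M_0:=\frac M{120},\qquad y_0:=\frac{kq}{M_0},\qquad t:=\frac{2ek}{\sqrt M}.
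$$
Then $y_0\le1$. Let $A$ and $A_1$ be as in Lemma \ref{growth} for this $y_0$. Finally put
$$
R:=j_\nu+2+qt\quad\text{in Case I},\qquad R:=P+qt\quad\text{in Case II}.
$$
In Case I we have $B^2q\le\nu$, so $\nu$ is large, and $qt\ll q$.
In Case II we have $R\ll\sqrt{kq}$. In both cases
$$
P\le R,\qquad R^2\le j_\nu^2+O(kq).
$$
To prove \eqref{upper}, it is thus enough to derive a contradiction from the hypothesis
\begin{equation}\label{hyp}
0\ne f\in S_k^\R(N,\chi),\qquad a(n)\ge0\quad\text{whenever }r_n\le R,
\end{equation}
since this can then be applied to both $f$ and $-f$.

\subsection{The first coefficients at $0$ are small}

Put
$$
\beta_m:=b(m)(k/m)^{k/2},\qquad c_m:=\beta_mm^{1/4}\J_k(t\sqrt m)^q.
$$
After division by a positive function of $r$, Lemma \ref{positive} becomes
\begin{equation}\label{pos}
\sum_{m\ge1}c_mu(r\sqrt m)\ge0\qquad(0<r<R-qt).
\end{equation}
For $m>M$ we estimate $b(m)$ by \eqref{FG} on the line $y=k/(2\pi m)\le y_0$. This gives
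$$
|\beta_m|\le A_1(2\pi e)^k(120qm/M)^{k/2}=A_1e^{o(kq)}(m/M)^{k/2}.
$$
By \eqref{kernel} we have $|\J_k(t\sqrt m)|^q\le e^{-kq}(M/m)^{kq/2}$,
and trivially $|u(r\sqrt m)|\le m^{1/4}\sqrt r$.
So for $r\le2P$ the terms of \eqref{pos} with $m>M$ have total size at most some number
$$
\varepsilon=A_1e^{-kq+o(kq)}.
$$
Consequently
\begin{equation}\label{truncated}
\sum_{m\le M}c_mu(r\sqrt m)\ge-\varepsilon\qquad(0<r<\min\{R-qt,2P\}).
\end{equation}

In Case II, Lemma \ref{Bessel} with $m_1=1$ gives $c_m\ll P\varepsilon$ for $m\le M$.

In Case I, let $\Theta$ be the sum in \eqref{truncated} without the term $m=1$.
By \eqref{small}, we have $\Theta\ge-\varepsilon'$ on $[0.8P,0.9P]$
with $\varepsilon'\ll\varepsilon+|c_1|e^{-c_0\nu}$.
Lemma \ref{Bessel} with $m_1=2$ gives $c_m\ll P\varepsilon'$ for $2\le m\le M$,
and $\Theta(j_\nu\pm1)\ll P^2\varepsilon'$.
Now apply \eqref{truncated} at that one of the points $j_\nu\pm1$ where $c_1u(r)\le0$.
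By \eqref{sides},
$$
|c_1|\nu^{-1/6}\ll\nu^2\big(\varepsilon+|c_1|e^{-c_0\nu}\big).
$$
As $\nu$ is large, this forces $c_1\ll P^3\varepsilon$, and then $\varepsilon'\ll\varepsilon$.

In both cases, therefore, $|c_m|\le A_1e^{-kq+o(kq)}$ for $m\le M$.
If $m\le M_0$, then $t\sqrt m\le2ek/\sqrt{120}<k/2$, and \eqref{kernel} yields
\begin{equation}\label{beta}
|\beta_m|\le A_1e^{-7kq/8+o(kq)}\qquad(m\le M_0).
\end{equation}

\subsection{End of the proof of \eqref{upper}}

We first bound $\Phi$ on the imaginary axis.
Let $Y=sy_0$ with $s\ge1$, so that $M_0Y=kqs$.
By \eqref{FG} on the line $y=y_0/2$, we have $|b(m)|\le2^kA_1y_0^{-k/2}e^{\pi my_0}$. Hence
$$
\Phi(i/Y)=Y^{k/2}|G(iY)|\le
\sum_{m\le M_0}|\beta_m|\Big(\frac{mY}k\Big)^{k/2}e^{-2\pi mY}
+2^kA_1s^{k/2}\sum_{m>M_0}e^{-\pi mY}.
$$
The factor of $|\beta_m|$ is at most $1$, and the last sum is at most $(1+M_0)e^{-\pi kqs}$.
In view of \eqref{beta}, for large $D$ we obtain
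\begin{equation}\label{axis}
\Phi(iy)\le A_1e^{-kq/2}\qquad(0<y\le1/y_0).
\end{equation}

We now use \eqref{hyp} a second time, to move away from the axis.
Let $K(v)$ be equal to $1$ for $|v|\le1$, to $2-|v|$ for $1\le|v|\le2$, and to $0$ otherwise.
It is the Fourier transform of a function of $L^1$-norm at most $3$
(the de la Vall\'ee Poussin kernel). Put
$$
F^\flat(\tau):=\sum_{n\ge1}a(n)K\Big(\frac n{NM_0}\Big)e(n\tau/N).
$$
Every $n$ that occurs satisfies $r_n^2\le32\pi^2M_0\le P^2\le R^2$.
So the coefficients of $F^\flat$ are non-negative, and $|F^\flat(x+iy)|\le F^\flat(iy)$.

On the line $y=y_0/2$, \eqref{FG} gives $|F-F^\flat|\le4\cdot2^kA_1y_0^{-k/2}$.
Moreover $F-F^\flat$ is a power series in $e(\tau/N)$ all of whose exponents exceed $NM_0$.
By Schwarz's lemma, for $y=sy_0$ with $s\ge1$,
$$
y^{k/2}|F(\tau)-F^\flat(\tau)|\le4\cdot2^kA_1s^{k/2}e^{-\pi kqs}\le A_1e^{-kq}.
$$
Combining this with \eqref{axis}, we find for $y_0\le y\le1/y_0$ that
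$$
\Phi(x+iy)\le\Phi(iy)+2A_1e^{-kq}\le3A_1e^{-kq/2}.
$$
Thus $A\le3e^{(C_0-D/2)k\ell}A$. Since $0<A<\infty$, this is false for large $D$,
and \eqref{upper} is proved.

\subsection{Proof of \eqref{lower}}

We may assume that $k$ is large, as otherwise there is nothing to prove.
Choose $f\in S_k(N,\chi)$ so that $G$ is the first Poincar\'e series of $S_k(N,\chi')$:
$$
G(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}
\overline{\vartheta(\gamma)}(c\tau+d)^{-k}e(\gamma\tau).
$$
Here $(c,d)$ is the bottom row of $\gamma$, and $\vartheta$ is the multiplier system, of modulus $1$.
A row with $d\ge1$ contributes to $F(\tau)=(\tau/i)^{-k}G(-1/\tau)$ a unimodular multiple of
$$
\Big(\frac{d\tau-c}i\Big)^{-k}e\Big(-\frac1{d(d\tau-c)}\Big),
$$
and the multiple is $1$ when $d=1$.
Changing $c$ by a multiple of $Nd$ translates this term by a multiple of $N$.
We unfold in the usual way, by means of the formula
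$$
\int_{\R+i}(\tau/i)^{-k}e(-\alpha/\tau-\beta\tau)\,d\tau
=2\pi(\beta/\alpha)^{\nu/2}J_\nu(4\pi\sqrt{\alpha\beta})\qquad(\alpha,\beta>0),
$$
and obtain
$$
a(n)=\frac{2\pi}N\Big(\frac nN\Big)^{\nu/2}\sum_{d\ge1}\kappa(n,d)J_\nu(r_n/d),
\qquad\kappa(n,1)=1,\quad|\kappa(n,d)|\le1.
$$
When $N=1$ there is also a row with $d=0$. It adds $i^k=1$ to $a(1)$,
since $4\mid k$ in that case.

Suppose that $r_n\le j_\nu-1$. The function $\J_\nu$ decreases on $[0,j_\nu]$ by the product formula,
and $\J_\nu(j_\nu-1)=(2/e)^\nu e^{O(\nu^{1/3})}$ by \eqref{sides} and Stirling's formula.
Since $|\J_\nu|\le1$, the real part of the sum over $d$ is at least
$$
\frac{(r_n/2)^\nu}{\Gamma(\nu+1)}\Big\{(2/e)^\nu e^{O(\nu^{1/3})}-\sum_{d\ge2}d^{-\nu}\Big\}.
$$
This is positive for large $\nu$, because $2/e>1/2$.
Hence the form with coefficients $\operatorname{Re}a(n)$, which lies in $S_k^\R(N,\chi)$,
has positive coefficients for all $n\le(j_\nu-1)^2N/(16\pi^2)$.
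This proves \eqref{lower}.
\qed

\section{Proof of Theorem \ref{density}}

Here implied constants may depend on $f$, and ``almost all'' refers to natural density.
Write $f$ as a linear combination of forms $g_i(dz)$, where $d\mid N$ and the $g_i$
are newforms of level dividing $N$.
Let $\lambda_i(n)n^{(k-1)/2}$ be the coefficients of $g_i$, so that $|\lambda_i(p)|\le2$.
Choose a multiple $Q$ of $N$ such that, whenever two of the non-CM forms $g_i$, $g_j$
are twists of each other, we have $\lambda_i(p)=\psi(p)\lambda_j(p)$
for all $p\nmid Q$ with a character $\psi$ modulo $Q$.

We use the following known facts about the non-CM forms.
By Serre (\cite{Se}, Th\'eor\`eme 15), the primes with $\lambda_i(p)=0$
have a convergent sum of reciprocals.
The adjoint lift of $g_i$ is cuspidal \cite{GJ}, and it determines $g_i$ up to twist
(\cite{Ram}, Theorem 4.1.2).
The non-vanishing of standard and Rankin--Selberg $L$-functions on the line
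$\operatorname{Re}s=1$ (\cite{JS}, \cite{Sha}) then gives
\begin{equation}\label{PNT1}
\sum_{\substack{p\le x\\ p\equiv1\,(Q)}}\lambda_i(p)=o(\pi(x)),\qquad
\sum_{\substack{p\le x\\ p\equiv1\,(Q)}}\lambda_i(p)^2\sim\frac{\pi(x)}{\varphi(Q)},
\end{equation}
where the $\lambda_i(p)$ are real, and, if $g_j$ is not a twist of $g_i$,
\begin{equation}\label{PNT2}
\sum_{p\le x}\big(|\lambda_i(p)|^2-|\lambda_j(p)|^2\big)^2\sim2\pi(x).
\end{equation}

\subsection{Reduction to inequivalent newforms}

Let ${\mathscr P}$ be the set of primes $p\nmid Q$ at which no non-CM $g_i$ has $\lambda_i(p)=0$.
Write $n=n_0m$, where $m$ is the product of the primes of ${\mathscr P}$ that exactly divide $n$.
The integers $n_0$ that arise satisfy $\sum1/n_0<\infty$.

Fix $n_0$ and a reduced class $r$ modulo $Q$.
Let ${\mathscr M}$ be the set of the corresponding $m$, namely the squarefree products of
primes of ${\mathscr P}$ that are prime to $n_0$ and lie in the class $r$.
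This set has a positive natural density.
A CM form has $\lambda_i(m)=0$ for almost all $m\in{\mathscr M}$,
because almost all $m$ have a prime factor which is inert in the CM field.
Grouping the other forms into twist classes, we get
\begin{equation}\label{comb}
a(n_0m)=m^{(k-1)/2}\sum_{j\in S}C_j\lambda_j(m)\qquad\text{for almost all }m\in{\mathscr M}.
\end{equation}
Here $S$ indexes non-CM forms no two of which are twists of each other,
and the $C_j$ are non-zero constants. Both depend on $(n_0,r)$.
The right side of \eqref{comb} is exactly the coefficient of the non-CM part of $f$,
which is not zero. So $S\ne\emptyset$ for at least one pair $(n_0,r)$.

We shall show that, if $S\ne\emptyset$, then $a(n_0m)\ne0$ for almost all $m\in{\mathscr M}$, and
\begin{equation}\label{goal}
\sum_{m\le x,\ m\in{\mathscr M}}\operatorname{sgn}a(n_0m)=o(x).
\end{equation}
The theorem follows on summing over $r$ and $n_0$ by dominated convergence.

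\subsection{One term dominates}

Let $i\ne j$ belong to $S$. We claim that, for every fixed $H$,
\begin{equation}\label{dominate}
\big|\log|\lambda_i(m)/\lambda_j(m)|\big|>H\qquad\text{for almost all }m\in{\mathscr M}.
\end{equation}
Let $\xi$ be the additive function with $\xi(p)=\log|\lambda_i(p)/\lambda_j(p)|$
for $p\in{\mathscr P}$, and with value $0$ at all other prime powers.
If \eqref{dominate} fails, then $\xi$ is bounded on a set of positive upper density.
By Erd\H os' theorem on finitely distributed additive functions
(\cite{Er}; \cite{El}, Chapter 7), there is then a constant $c$ such that
$$
\sum_p\frac{\min\{1,(\xi(p)-c\log p)^2\}}p<\infty.
$$
So $|\xi(p)-c\log p|\le\frac1{10}$ outside a set of primes with convergent sum of reciprocals.
If $c=0$, then $\big||\lambda_i(p)|^2-|\lambda_j(p)|^2\big|\le1$ outside such a set,
contrary to \eqref{PNT2}.
If $c>0$, then $\lambda_j(p)\ll p^{-c}$ outside such a set, contrary to \eqref{PNT1}.
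The case $c<0$ is symmetric. This proves \eqref{dominate}.
In view of \eqref{comb}, it follows that $a(n_0m)\ne0$ for almost all $m\in{\mathscr M}$.

\subsection{Cancellation of the signs}

Fix $j\in S$. Put $W(m):=\operatorname{sgn}a(n_0m)$ if $m\in{\mathscr M}$ and
$|\lambda_j(m)|>|\lambda_i(m)|$ for all other $i\in S$, and $W(m):=0$ otherwise.
Let $\overline W(x):=x^{-1}\sum_{m\le x}W(m)$.
By \eqref{dominate}, in order to prove \eqref{goal} it suffices to show that $\overline W(x)\to0$.

Call a prime $p$ \emph{good} if $p\in{\mathscr P}$, $p\nmid n_0$ and $p\equiv1\ ({\rm mod}\,Q)$.
For a fixed good $p$, \eqref{comb} and \eqref{dominate} show that
$W(pm)=\operatorname{sgn}\lambda_j(p)\,W(m)$ for almost all $m$ prime to $p$.
The dual form of the Tur\'an--Kubilius inequality (\cite{El}, Chapter 4) states that
$$
\sum_{p\le\sqrt x}\frac1p\Big|\frac px\sum_{m\le x/p}W(pm)-\overline W(x)\Big|^2\ll1.
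$$
Hence, uniformly for finite sets ${\mathscr G}$ of good primes,
\begin{equation}\label{TK}
\limsup_{x\to\infty}\sum_{p\in{\mathscr G}}\frac1p
\big|\operatorname{sgn}\lambda_j(p)\,\overline W(x/p)-\overline W(x)\big|^2\ll1.
\end{equation}

Fix $\varepsilon>0$. On $[-2,2]$ the polynomial $\lambda(\lambda\pm2)/8$ is a minorant of the
indicator function of $\pm\lambda>0$.
By \eqref{PNT1}, each sign of $\lambda_j(p)$ therefore occurs for a proportion at least
$\frac18+o(1)$ of the primes $p\equiv1\ ({\rm mod}\,Q)$ in $(z,(1+\varepsilon)z]$, as $z\to\infty$.
So there is a family of disjoint pairs $(p,p')$ of good primes with
$$
\lambda_j(p)>0>\lambda_j(p'),\qquad(1+\varepsilon)^{-1}\le p/p'\le1+\varepsilon,\qquad\sum1/p=\infty.
$$
For each pair $|\overline W(x/p)-\overline W(x/p')|\le2\varepsilon+o(1)$, whence
$$
|\overline W(x/p)-\overline W(x)|+|\overline W(x/p')+\overline W(x)|
\ge2|\overline W(x)|-2\varepsilon-o(1).
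$$
If $\limsup|\overline W(x)|>\varepsilon$, this contradicts \eqref{TK}
as soon as ${\mathscr G}$ contains enough pairs.
Since $\varepsilon$ is arbitrary, $\overline W(x)\to0$.
\qed

\section{Proof of Corollary \ref{cor}}

Let $X:=(gk)^2/(16\pi^2)+C_gk^{4/3}$ with $C_g$ large, and suppose that
$a(T)\ge0$ whenever $\operatorname{tr}T\le X$.
The function ${\mathscr F}(zI_g)$ is a cusp form of weight $gk$ on $SL_2(\Z)$,
and its $n$th coefficient is $\sum_{\operatorname{tr}T=n}a(T)$.
These coefficients are non-negative for $n\le X$, so by \eqref{upper} they all vanish.
Hence $a(T)=0$ whenever $\operatorname{tr}T\le X$.
But a non-zero Siegel cusp form has a non-zero coefficient with
$\operatorname{tr}T\ll_gk$, by a theorem of Siegel (see \cite{Kl}).
This is a contradiction if $C_g$ is large enough.
The same argument applies to $-{\mathscr F}$.
\qed

\begin{thebibliography}{99}

\bibitem{BH} E. Bombieri \& D. A. Hejhal,
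On the distribution of zeros of linear combinations of Euler products,
Duke Math. J. 80 (1995), 821--862.

\bibitem{BK} J. H. Bruinier \& W. Kohnen,
Sign changes of coefficients of half integral weight modular forms,
in: Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008, 57--65.

\bibitem{CLW} G. Chen, Y.-K. Lau \& Y. Wang,
On the first sign change of Fourier coefficients of cusp forms,
Amer. J. Math., preprint version.

\bibitem{CGK} Y. Choie, S. Gun \& W. Kohnen,
An explicit bound for the first sign change of the Fourier coefficients of a Siegel cusp form,
arXiv:1403.4712.

\bibitem{CK} Y. Choie \& W. Kohnen,
The first sign change of Fourier coefficients of cusp forms,
Amer. J. Math. 131 (2009), 517--543.

\bibitem{CG} H. Cohn \& F. Gon\c calves,
An optimal uncertainty principle in twelve dimensions via modular forms,
Invent. Math. 217 (2019), 799--831.

\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko \& M. Viazovska,
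Universal optimality of the $E_8$ and Leech lattices and interpolation formulas,
Ann. of Math. 196 (2022), 983--1082.

\bibitem{DS} S. Das \& A. Sarkar,
Statistics of fundamental Fourier coefficients of cusp forms, arXiv:2611.30687.

\bibitem{El} P. D. T. A. Elliott, Probabilistic number theory I, Springer, 1979.

\bibitem{EK} P. D. T. A. Elliott \& J. Kish,
Harmonic analysis on the positive rationals II: multiplicative functions and Maass forms,
J. Math. Sci. Univ. Tokyo 23 (2016), 615--658.

\bibitem{Er} P. Erd\H os,
On the distribution function of additive functions, Ann. of Math. 47 (1946), 1--20.

\bibitem{GJ} S. Gelbart \& H. Jacquet,
A relation between automorphic representations of $GL(2)$ and $GL(3)$,
Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem{HZ} X. He \& L. Zhao,
On the first sign change of Fourier coefficients of cusp forms,
J. Number Theory 190 (2018), 212--228.

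\bibitem{IK} H. Iwaniec \& E. Kowalski, Analytic number theory, Amer. Math. Soc., 2004.

\bibitem{JS} H. Jacquet \& J. A. Shalika,
A non-vanishing theorem for zeta functions of $GL_n$, Invent. Math. 38 (1976), 1--16.

\bibitem{JR} P. Jenkins \& J. Rouse,
Modular forms with only nonnegative coefficients, preprint, 2025.

\bibitem{Kl} H. Klingen,
Introductory lectures on Siegel modular forms, Cambridge Univ. Press, 1990.

\bibitem{KKP} M. Knopp, W. Kohnen \& W. Pribitkin,
On the signs of Fourier coefficients of cusp forms, Ramanujan J. 7 (2003), 269--277.

\bibitem{Ma} K. Matom\"aki,
On signs of Fourier coefficients of cusp forms,
Math. Proc. Cambridge Philos. Soc. 152 (2012), 207--222.

\bibitem{MR} K. Matom\"aki \& M. Radziwi\l\l,
Sign changes of Hecke eigenvalues, Geom. Funct. Anal. 25 (2015), 1937--1955.

\bibitem{DLMF} F. W. J. Olver et al. (eds.),
NIST handbook of mathematical functions, Cambridge Univ. Press, 2010.

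\bibitem{Ram} D. Ramakrishnan,
Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $SL(2)$,
Ann. of Math. 152 (2000), 45--111.

\bibitem{Ran} R. A. Rankin,
The vanishing of Poincar\'e series, Proc. Edinburgh Math. Soc. 23 (1980), 151--161.

\bibitem{Se} J.-P. Serre,
Quelques applications du th\'eor\`eme de densit\'e de Chebotarev,
Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Sha} F. Shahidi, On certain $L$-functions, Amer. J. Math. 103 (1981), 297--355.

\bibitem{Shi} G. Shimura,
On modular forms of half integral weight, Ann. of Math. 97 (1973), 440--481.

\bibitem{Si} C. L. Siegel,
Berechnung von Zetafunktionen an ganzzahligen Stellen,
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1969), 87--102.

\end{thebibliography}

\end{document}
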